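\documentclass{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{define}{Definition}[section]

\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Ill-posedness of the Prandtl equations]
{A short proof of the ill-posedness of the three dimensional Prandtl equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35Q35, 35R25, 76D10, 76E05}

\keywords{Prandtl equations, ill-posedness, shear flow, adjoint equation.}

\begin{abstract}
We give an elementary proof of the theorem of Liu, Wang and Yang that the three dimensional Prandtl equations are linearly ill-posed in Sobolev spaces around a shear flow whose shear turns with the distance to the wall. Earlier proofs build a growing mode by matching an inner layer to an outer flow. Here we integrate the solution against one explicit function, a complex exponential of the shear flow itself. The integral is almost conserved while the function decays, so the solution has to grow. The resulting estimate gives both parts of the linear theorem, even with the initial time fixed, and also the nonlinear ill-posedness.
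\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When the viscosity of an incompressible fluid is small, its velocity adjusts to the no-slip condition across a thin layer at the wall. Prandtl \cite{Pra} derived the equations of this layer in 1904, and their well-posedness is a basic question in the study of the inviscid limit. They are locally well-posed for analytic data \cite{S-C}, and for data of Gevrey class $2$ in the tangential variables \cite{D-GV,LMY}. In two dimensions finite regularity is enough if the tangential velocity is monotonic in the normal variable, see \cite{Ole,AWXY,M-W}. In three dimensions, Liu, Wang and Yang \cite{LWY-wp} obtained a corresponding result for flows whose tangential direction does not depend on the normal variable.

Without monotonicity, the two dimensional equations have a strong instability, studied formally by Cowley, Hocking and Tutty \cite{CHT}. A non-degenerate critical point of the background profile amplifies the tangential frequency $k$ at a rate of order $\sqrt k$. G\'erard-Varet and Dormy \cite{GV-D} proved that this makes the linearized problem ill-posed in Sobolev spaces. Nonlinear consequences and extensions are given in \cite{GV-N,G-N,L-Y}. Liu, Wang and Yang \cite{LWY} then showed that in three dimensions even monotonic shear flows are unstable, as soon as the initial profile $(U_s,V_s)(z)$ satisfies
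\begin{equation}\label{ass}
V_s'(z_0)U_s''(z_0)\neq U_s'(z_0)V_s''(z_0)\qquad\text{for some } z_0>0.
\end{equation}

These proofs rest on an approximate growing mode. One first solves an eigenvalue problem for a third order ordinary differential equation, which is done in \cite{GV-D} by spectral theory and continuation to the complex plane. The eigenfunction is placed along the curve of critical points and matched to a discontinuous outer flow. In \cite{LWY} two further profiles are needed for the tangential components. Finally, Duhamel's formula compares the approximation with a true solution. The main simplification so far is due to De Anna and Kortum \cite{DK1}, who related the eigenvalue problem to the harmonic oscillator and solved it in terms of the error function. In \cite{DK2} they glue this explicit inner solution to an outer one, for two dimensional profiles that are exactly quadratic near the critical point, and obtain ill-posedness at a fixed initial time, even in Gevrey class $4$.

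The purpose of this paper is to prove the ill-posedness theorems of \cite{LWY} without a growing mode. Under \eqref{ass}, a suitable component $W(t,z)$ of the shear flow has a non-degenerate local minimum. Up to a cutoff and a factor depending on time, our test function is
\begin{equation}\label{idea}
e^{-\gamma W(t,z)},\qquad \gamma=\text{const}\cdot(1+i)\sqrt k .
\end{equation}
Because it is a function of $W$, one integration by parts removes the nonlocal term of the equation. The choice of $\gamma$ makes the leading local terms cancel, so the integral of a solution against the test function is almost conserved. On the other hand, diffusion raises the minimum of $W$, so \eqref{idea} decays at a rate of order $\sqrt k$. This forces the solution to grow. No eigenvalue problem, matching, tracking of the critical point or Duhamel formula is needed.

To our knowledge, the use of \eqref{idea} and the identities of Lemma \ref{lem_g} are new. The other ingredients are not. Projecting the velocity on the wave vector is Squire's transformation \cite{Sq}, and it appears in \cite{LWY} together with the choice of a rational direction. Locally quadratic profiles were used in \cite{GV-D} to allow any loss of derivatives. For quadratic $W$, the function \eqref{idea} is a complex Gaussian, which also occurs as a building block of the eigenfunction in \cite{DK1}, and our growth rate is the one computed there. Testing against approximate solutions of an adjoint equation is a classical device, see H\"ormander \cite{Hor}, and Jeong and Oh \cite{J-O} use a related argument for ill-posedness in Hall magnetohydrodynamics. The step from linear to nonlinear ill-posedness is that of Guo and Tice \cite{G-T}, as applied in \cite{GV-N,G-N,LWY}.

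Section 2 contains the statements. The linear theorem is proved in Section 3, and the nonlinear one in Section 4.

\section{Main results}

For a uniform outer flow $(U_0,V_0)$ with $U_0,V_0>0$, the Prandtl equations in $\{t>0,\ (x,y)\in\T^2,\ z\in\R^+\}$ are
\begin{equation}\label{3dpd}
\begin{cases}
\pd_t u+(u\pd_x+v\pd_y+w\pd_z)u-\pd_z^2u=0,\\
\pd_t v+(u\pd_x+v\pd_y+w\pd_z)v-\pd_z^2v=0,\\
\pd_xu+\pd_yv+\pd_zw=0,\\
(u,v,w)|_{z=0}=0,\qquad \lim\limits_{z\to+\infty}(u,v)=(U_0,V_0).
\end{cases}
\end{equation}
A shear flow is a solution of the form $(u^s,v^s,0)(t,z)$, which means that
\begin{equation}\label{shear}
\begin{cases}
\pd_t u^s=\pd_z^2u^s,\qquad \pd_t v^s=\pd_z^2v^s,\\
(u^s,v^s)|_{z=0}=0,\qquad \lim\limits_{z\to+\infty}(u^s,v^s)=(U_0,V_0),\\
(u^s,v^s)|_{t=0}=(U_s,V_s)(z).
\end{cases}
\end{equation}
Linearizing \eqref{3dpd} at such a flow gives
\begin{equation}\label{lin}
\begin{cases}
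\pd_t u+(u^s\pd_x+v^s\pd_y)u+wu_z^s-\pd_z^2u=0,\\
\pd_t v+(u^s\pd_x+v^s\pd_y)v+wv_z^s-\pd_z^2v=0,\\
\pd_xu+\pd_yv+\pd_zw=0,\\
(u,v,w)|_{z=0}=0,\qquad\lim\limits_{z\to+\infty}(u,v)=0.
\end{cases}
\end{equation}

We keep the notation of \cite{LWY}. Fix $\alpha,\beta>0$. The norms of $f(z)$ in $L^2_\alpha$, $H^m_\alpha$ and $W^{m,\infty}_\alpha$ are those of $e^{\alpha z}f$ in $L^2(\R^+)$, $H^m(\R^+)$ and $W^{m,\infty}(\R^+)$. Writing $\hat f_\xi(z)$, $\xi\in\Z^2$, for the Fourier coefficients of $f(x,y,z)$, we set
\[
\h^m_\alpha:=H^m(\T^2;L^2_\alpha),\qquad
E_{\alpha,\beta}:=\Big\{f:\ \sup_{\xi\in\Z^2}e^{\beta|\xi|}\|\hat f_\xi\|_{L^2_\alpha}<\infty\Big\}.
\]
On the frequency $\xi$, the system \eqref{lin} is the Dirichlet heat equation perturbed by an operator of norm $O(|\xi|)$ on $L^2_\alpha$. Hence data $f\in E_{\alpha,\beta}$ prescribed at time $s$ determine, for a short time, a unique solution $(u,v)(t)=T(t,s)f$. The norm in $\cl(\h_\alpha^{m_1},\h_\alpha^{m_2})$ of an operator $A$ defined on $E_{\alpha,\beta}$ is the supremum, possibly infinite, of $\|Af\|_{\h_\alpha^{m_2}}/\|f\|_{\h_\alpha^{m_1}}$ over nonzero $f\in E_{\alpha,\beta}$. Finally, $\pd_\cT$ stands for either of $\pd_x$ and $\pd_y$.

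The following is \cite[Theorem 1]{LWY}, except for the last assertion, which is an addition.

\begin{theorem}\label{thm_lin}
Let $(u^s,v^s)$ solve \eqref{shear}, with
\begin{equation}\label{reg}
(u^s-U_0,v^s-V_0)\in C^0\big([0,\infty);W_\alpha^{4,\infty}\cap H_\alpha^4\big)\cap C^1\big([0,\infty);W_\alpha^{2,\infty}\cap H_\alpha^2\big).
\end{equation}

i). If \eqref{ass} holds, then there is $\sigma>0$ such that, for every $\delta>0$, $m>0$ and $\mu\in[0,\frac14)$,
\begin{equation}\label{est_in}
\sup_{0\leq s\leq t\leq\delta}\big\|e^{-\sigma(t-s)\sqrt{|\pd_\cT|}}\,T(t,s)\big\|_{\cl(\h_\alpha^m,\h_\alpha^{m-\mu})}=+\infty.
\end{equation}

ii). One can choose such a shear flow, satisfying \eqref{ass} and $u^s_z,v^s_z>0$, and a number $\sigma>0$ so that, for every $\delta>0$ and $m_1,m_2>0$,
\begin{equation}\label{est_in1}
\sup_{0\leq s\leq t\leq\delta}\big\|e^{-\sigma(t-s)\sqrt{|\pd_\cT|}}\,T(t,s)\big\|_{\cl(\h_\alpha^{m_1},\h_\alpha^{m_2})}=+\infty.
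\end{equation}

Both suprema remain infinite when restricted to $s=0$.
\end{theorem}

\begin{remark}
As pointed out in \cite{DK2}, statements such as \eqref{est_in} and \eqref{est_in1} do not by themselves imply anything for $s=0$. That paper treats $s=0$ for locally quadratic profiles, whereas part i) needs only \eqref{ass}. The weight $e^{\alpha z}$ serves only to define $T$, and our proof also applies to $\alpha=0$ whenever $T$ is defined.
\end{remark}

For the nonlinear problem we use the notion of well-posedness from \cite{G-N,LWY}. Let
\[
X_\tau:=L^\infty\big(0,\tau;L^2(\T^2\times\R^+)\big)\cap L^2\big(0,\tau;H^1(\T^2\times\R^+)\big).
\]

\begin{define}\label{def_non}
We call \eqref{3dpd} locally well-posed if there are $\alpha>0$, an integer $m\geq1$ and positive continuous functions $\tau(\cdot,\cdot)$, $C(\cdot,\cdot)$ with the following property. Any two data $(u_0^j,v_0^j)$, $j=1,2$, with $a_j:=\|(u_0^j-U_0,v_0^j-V_0)\|_{\h^m_\alpha}<\infty$ generate unique distributional solutions with $(u^j-U_0,v^j-V_0)\in X_\tau$, where $\tau=\tau(a_1,a_2)$, and
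\begin{equation}\label{lip}
\|(u^1-u^2,v^1-v^2)\|_{X_\tau}\leq C(a_1,a_2)\,\|(u_0^1-u_0^2,v_0^1-v_0^2)\|_{\h^m_\alpha}.
\end{equation}
\end{define}

The second result is \cite[Theorem 2]{LWY}.

\begin{theorem}\label{thm_non}
Local well-posedness in the sense of Definition \ref{def_non} fails for \eqref{3dpd}.
\end{theorem}

\section{Linear instability}

In this section $\|\cdot\|$ is the norm of $L^2(\R^+)$, and integrals without limits are over $z\in\R^+$. The letters $c,C$ denote positive constants independent of the frequency $k$ and of the solution.

\subsection{The linear instability mechanism}

Condition \eqref{ass} says that the vector $(U_s',V_s')$ is nonzero at $z_0$ and that its polar angle has a nonzero derivative there. Rational directions are dense, so after moving $z_0$ slightly we may assume that \eqref{ass} still holds and that $(U_s',V_s')(z_0)$ is orthogonal to some $n=(n_1,n_2)\in\Z^2\setminus\{0\}$. By \eqref{ass}, the vector $(U_s'',V_s'')(z_0)$ is not orthogonal to $n$. Changing the sign of $n$ if necessary, we find that $W:=n_1u^s+n_2v^s$ satisfies
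\[
W_t=W_{zz},\qquad W_z(0,z_0)=0,\qquad b:=W_{zz}(0,z_0)>0.
\]
Put $W_*:=W(0,z_0)$, and define $D(t,z)$ by
\begin{equation}\label{def_D}
W=W_*+bt+\tfrac b2(z-z_0)^2+D.
\end{equation}
Then $D_t=D_{zz}$, and $D,D_z,D_{zz}$ vanish at $(0,z_0)$.

Let $(u,v,w)$ solve \eqref{lin}, let $k$ be a positive integer, and let $q(t,z)$ be the Fourier coefficient of $n_1u+n_2v$ at the frequency $kn$. By the divergence condition and $w|_{z=0}=0$, the corresponding coefficient of $w$ is $-ik\int_0^zq\,dz'$. Therefore
\begin{equation}\label{eq_q}
q_t+ikWq-ikW_z\psi-q_{zz}=0,\qquad \psi:=\int_0^zq\,dz'.
\end{equation}
We use this equation only in its weak form. By a solution with initial value $q_0$ we mean a function $q\in L^\infty_tL^2_z$ such that, for almost every $t$,
\begin{equation}\label{weak}
\int q(t)\phi(t)\,dz-\int q_0\phi(0)\,dz
=\int_0^t\!\!\int\big[(\phi_t+\phi_{zz}-ikW\phi)q+ikW_z\phi\psi\big]\,dz\,dt'.
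\end{equation}
Here $\phi$ is any function that vanishes for $z$ outside a compact subset of $(0,\infty)$ and has $\phi,\phi_t,\phi_z,\phi_{zz}$ continuous. Every distributional solution of the initial value problem in $L^\infty_tL^2_z$ satisfies \eqref{weak}.

The instability comes from the following computation.

\begin{lemma}\label{lem_g}
Let $\gamma:=\frac{1+i}{2}\sqrt{k/b}$ and
\begin{equation}\label{def_g}
g(t,z):=\exp\Big\{ik\big(W_*t+\tfrac b2t^2\big)-\gamma\big(W(t,z)-W_*\big)\Big\}.
\end{equation}
Then
\begin{equation}\label{id_g}
ikW_zg=-2b\gamma g_z,\qquad g_t+g_{zz}-ikWg+2b\gamma g=Rg,
\end{equation}
where
\begin{equation}\label{def_R}
R:=\gamma^2\big[2b(z-z_0)D_z+D_z^2-2bD\big]-2\gamma D_{zz}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from $ik=2b\gamma^2$ and $g_z=-\gamma W_zg$. Since $W_t=W_{zz}$,
\[
g_t=\big[ik(W_*+bt)-\gamma W_{zz}\big]g,\qquad g_{zz}=\big[\gamma^2W_z^2-\gamma W_{zz}\big]g.
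\]
So the second identity holds with
\[
R=\gamma^2\big[W_z^2-2b(W-W_*-bt)\big]-2\gamma(W_{zz}-b),
\]
and substituting \eqref{def_D} gives \eqref{def_R}.
\end{proof}

To see how the lemma will be used, take $\phi=g$ in \eqref{weak} and ignore boundary terms for a moment. The first identity turns $\int ikW_zg\psi\,dz$ into $2b\gamma\int gq\,dz$. The second then gives $\frac{d}{dt}\int qg\,dz=\int Rqg\,dz$. If $D=0$, the integral $\int qg\,dz$ is constant, although $|g|$ decays like $e^{-\sigma_0\sqrt k\,t}$ with
\[
\sigma_0:=\tfrac12\sqrt b .
\]
We now make this rigorous by localizing to a region where $D$ is small.

\subsection{The growth estimate}

Let $B_r:=\{(t,z):0\leq t\leq r^2,\ |z-z_0|\leq r\}$. In this subsection we assume that, for some integer $N\geq1$ and all small $r>0$,
\begin{equation}\label{flat}
|D|+r|D_z|+r^2|D_{zz}|\leq Cr^{N+2}\qquad\text{on }B_r,
\end{equation}
with $C$ independent of $r$. The two parts of Theorem \ref{thm_lin} will differ only in the values of $N$ that are available.

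Fix $\chi_0\in C_c^\infty(-1,1)$ with $\chi_0=1$ on $[-\frac12,\frac12]$. For large $k$, set
\begin{equation}\label{def_phi}
r:=k^{-\frac14}\log k,\qquad \chi(z):=\chi_0\Big(\frac{z-z_0}{r}\Big),\qquad
\phi:=\chi g,\qquad q_0:=\frac{\overline{\phi(0)}}{\|\phi(0)\|}.
\end{equation}

\begin{prop}\label{prop_growth}
Assume \eqref{flat}, and let $0\leq\sigma_1<\sigma_0$. For all large $k$, every solution $q\in L^\infty(0,r^2;L^2(\R^+))$ of \eqref{eq_q} with initial value $q_0$ satisfies
\begin{equation}\label{growth}
S:=\esssup_{0<t<r^2}\,e^{-\sigma_1\sqrt k\,t}\|q(t)\|\ \geq\ c\,k^{\frac N4}(\log k)^{-N-2}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{flat}, on $B_r$ we have $|\gamma D|\leq C\sqrt k\,r^3$, which tends to $0$. Since $b\operatorname{Re}\gamma=\sigma_0\sqrt k$, it follows from \eqref{def_D} and \eqref{def_g} that
\begin{equation}\label{size_g}
\tfrac12\leq|g|\,\exp\Big\{\sigma_0\sqrt k\,\big(t+\tfrac12(z-z_0)^2\big)\Big\}\leq2\qquad\text{on }B_r.
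\end{equation}
In particular,
\begin{equation}\label{size_phi}
\|\phi(0)\|\geq ck^{-\frac18},\qquad
\|\phi(t)\|\leq4e^{-\sigma_0\sqrt k\,t}\|\phi(0)\|\quad\text{for }0\leq t\leq r^2.
\end{equation}

The first identity in \eqref{id_g} and an integration by parts give
\[
\int ikW_z\phi\psi\,dz=-2b\gamma\int\chi\psi g_z\,dz=2b\gamma\int(\chi q+\chi'\psi)g\,dz.
\]
With the second identity and the choice of $q_0$, the weak form \eqref{weak} becomes
\begin{equation}\label{moment}
\int q(t)\phi(t)\,dz-\|\phi(0)\|=\int_0^t(I_1+I_2)\,dt',
\end{equation}
where
\[
I_1:=\int Rq\phi\,dz,\qquad
I_2:=\int\big[(\chi''-2\gamma W_z\chi')q+2b\gamma\chi'\psi\big]g\,dz.
\]

By \eqref{def_R} and \eqref{flat}, we have $|R|\leq C(kr^{N+2}+\sqrt k\,r^N)\leq Ckr^{N+2}$ on $B_r$. Hence
\begin{equation}\label{est_I}
|I_1(t)|\leq Ckr^{N+2}\|\phi(0)\|\,e^{-\sigma_0\sqrt k\,t}\|q(t)\|.
\end{equation}
The integrand of $I_2$ is supported in $\frac r2\leq|z-z_0|\leq r$. There $|\psi|\leq\sqrt z\,\|q\|\leq C\|q\|$, and the coefficients in the bracket are $O(k)$. Since $\sqrt k\,r^2=(\log k)^2$, the bound \eqref{size_g} yields
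\[
|I_2(t)|\leq Ck\,e^{-\frac{\sigma_0}{8}(\log k)^2}e^{-\sigma_0\sqrt k\,t}\|q(t)\|.
\]
The factor $e^{-c(\log k)^2}$ decays faster than any power of $k$. By the first inequality in \eqref{size_phi}, $I_2$ therefore obeys \eqref{est_I} as well.

Now divide \eqref{moment} by $\|\phi(0)\|$, and use \eqref{size_phi}, \eqref{est_I} and $\|q(t)\|\leq Se^{\sigma_1\sqrt k\,t}$. For almost every $t<r^2$ we obtain
\[
1\leq4Se^{-(\sigma_0-\sigma_1)\sqrt k\,t}+CSkr^{N+2}\int_0^te^{-(\sigma_0-\sigma_1)\sqrt k\,t'}dt'.
\]
Letting $t\to r^2$ gives
\[
1\leq CS\big(e^{-(\sigma_0-\sigma_1)(\log k)^2}+\sqrt k\,r^{N+2}\big)\leq CS\,k^{-\frac N4}(\log k)^{N+2}.\qedhere
\]
\end{proof}

We return to \eqref{lin}, with the initial velocity
\begin{equation}\label{data}
f_k:=\frac{n}{|n|^2}\,q_0(z)\,e^{ik(n_1x+n_2y)}\in E_{\alpha,\beta}.
\end{equation}
As $\|q_0\|=1$ and $q_0$ is supported in $z\leq z_0+1$, we have $\|f_k\|_{\h_\alpha^{m_1}}\leq Ck^{m_1}$. The function $q$ associated with $T(t,0)f_k$ has initial value $q_0$. Let $0<\sigma<\sigma_0|n|^{-1/2}$ and $\sigma_1:=\sigma|n|^{1/2}$. At the frequency $kn$ the symbol of $|\pd_\cT|$ is at most $k|n|$, so
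\[
\big\|e^{-\sigma t\sqrt{|\pd_\cT|}}\,T(t,0)f_k\big\|_{\h_\alpha^{m_2}}\geq ck^{m_2}e^{-\sigma_1\sqrt k\,t}\|q(t)\|.
\]
Given $\delta>0$, we have $r^2<\delta$ for large $k$. Dividing by $\|f_k\|_{\h_\alpha^{m_1}}$, applying \eqref{growth} and letting $k\to\infty$, we conclude that \eqref{flat} implies
\begin{equation}\label{op}
\sup_{0\leq t\leq\delta}\big\|e^{-\sigma t\sqrt{|\pd_\cT|}}\,T(t,0)\big\|_{\cl(\h_\alpha^{m_1},\h_\alpha^{m_2})}=+\infty
\qquad\text{if }m_1-m_2<\frac N4.
\end{equation}
Note that $\sigma$ does not depend on $N$, $\delta$, $m_1$ or $m_2$.

\subsection{Proof of Theorem \ref{thm_lin}(i)}

By \eqref{op}, it suffices to check \eqref{flat} with $N=1$. The function $D(0,\cdot)$ vanishes at $z_0$ with its first two derivatives, and its third derivative is bounded. Hence
\[
|\pd_z^jD(0,z)|\leq Cr^{3-j}\qquad\text{for }|z-z_0|\leq r,\quad j=0,1,2.
\]
By \eqref{reg}, $\pd_tD_z$ and $\pd_tD_{zz}$ are bounded for $t\leq1$. Thus $|D_z|\leq Cr^2$ and $|D_{zz}|\leq Cr$ on $B_r$. Integrating $D_t=D_{zz}$ in time then gives $|D|\leq Cr^3$ on $B_r$. \qed

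\subsection{Proof of Theorem \ref{thm_lin}(ii)}\label{sec_ii}

By \eqref{op}, it suffices to find one monotonic shear flow, satisfying \eqref{ass} and \eqref{reg}, for which \eqref{flat} holds with every $N$. Choose smooth, positive, even functions $F,G$ on $\R$, equal to $e^{-z^2}$ for large $|z|$, such that
\[
\int_0^\infty F\,dz=U_0,\qquad\int_0^\infty G\,dz=V_0,\qquad (F,G)(z)=(1,z)\quad\text{near }z=1.
\]
Let $U_s,V_s$ be the odd primitives of $F,G$, and let $u^s,v^s$ be their convolutions with the heat kernel on $\R$. These solve \eqref{shear} and are smooth up to $t=0$. The functions $u^s_z,v^s_z$ are the convolutions of $F,G$ with the same kernel. So they are positive, and they and all their derivatives have Gaussian decay in $z$, locally uniformly in $t\geq0$. In particular \eqref{reg} holds for every $\alpha$.

Condition \eqref{ass} holds at $z_0=1$, and we take $n=(-1,1)$. Near $z=1$ we have $W_z(0,z)=z-1$, so $b=1$ and $D(0,\cdot)$ vanishes identically there. The heat equation then gives
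\[
\pd_t^l\pd_z^jD(0,1)=\pd_z^{2l+j}D(0,1)=0\qquad\text{for all }l,j\geq0.
\]
By Taylor's formula, \eqref{flat} holds for every $N$. \qed

\section{Nonlinear instability}

Proposition \ref{prop_growth} concerns every weak solution that starts at $t=0$. The linearization argument of \cite{G-T,GV-N,G-N} can therefore be applied without shifting the initial time and without a uniqueness theorem for \eqref{lin}.

\begin{proof}[\bf Proof of Theorem \ref{thm_non}]
Suppose that \eqref{3dpd} is locally well-posed, with parameters $\alpha$ and $m$. Let $(u^s,v^s)$ be the shear flow of Section \ref{sec_ii}. By the uniqueness in Definition \ref{def_non}, it is the solution with data $(U_s,V_s)$.

(1) Let $f$ be a real vector field with $\|f\|_{\h^m_\alpha}=1$. For $0<\eta\leq1$, write the solution with data $(U_s,V_s)+\eta f$ as $(u^s,v^s,0)+\eta(u^\eta,v^\eta,w^\eta)$. The norms $a_1,a_2$ of these two data stay in a compact set. So \eqref{lip} provides $\tau_*,C_*>0$, independent of $f$ and $\eta$, such that
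\[
\|(u^\eta,v^\eta)\|_{X_{\tau_*}}\leq C_*.
\]
It follows that $w^\eta=-\int_0^z(\pd_xu^\eta+\pd_yv^\eta)\,dz'$ is bounded in $L^2(\Omega_L)$ for each $L>0$, where $\Omega_L:=(0,\tau_*)\times\T^2\times(0,L)$.

(2) The field $(u^\eta,v^\eta,w^\eta)$ solves \eqref{lin} with initial data $f$ and the source term
\[
-\eta\,(u^\eta\pd_x+v^\eta\pd_y+w^\eta\pd_z)(u^\eta,v^\eta).
\]
By the Cauchy--Schwarz inequality, this term is $O(\eta)$ in $L^1(\Omega_L)$. Passing to a weak-$*$ limit along a sequence $\eta\to0$, we obtain a distributional solution of \eqref{lin} with initial data $f$ and norm at most $C_*$ in $X_{\tau_*}$. By scaling, and by treating real and imaginary parts separately, every complex $f\in\h^m_\alpha$ generates a solution of norm at most $2C_*\|f\|_{\h^m_\alpha}$.

(3) Take $f=f_k$ from \eqref{data}. The associated function $q$ solves \eqref{eq_q} with initial value $q_0$, and $\|q(t)\|\leq Ck^m$ for almost every $t<\tau_*$. For large $k$ this contradicts Proposition \ref{prop_growth} with $\sigma_1=0$ and $N=4m+1$.
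\end{proof}

\begin{thebibliography}{99}

\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu and T. Yang, Well-posedness of the Prandtl equation in Sobolev spaces, \emph{J. Amer. Math. Soc.} 28 (2015), 745--784.

\bibitem{CHT} S. J. Cowley, L. M. Hocking and O. R. Tutty, The stability of solutions of the classical unsteady boundary-layer equation, \emph{Phys. Fluids} 28 (1985), 441--443.

\bibitem{DK1} F. De Anna and J. Kortum, Linear instability of the Prandtl equations via hypergeometric functions and the harmonic oscillator, arXiv:2503.02417.

\bibitem{DK2} F. De Anna and J. Kortum, Hadamard ill-posedness of the linearised Prandtl equations in Gevrey spaces, arXiv:2606.13542.

\bibitem{D-GV} H. Dietert and D. G\'erard-Varet, Well-posedness of the Prandtl equations without any structural assumption, \emph{Ann. PDE} 5 (2019), Paper No. 8.

\bibitem{GV-D} D. G\'erard-Varet and E. Dormy, On the ill-posedness of the Prandtl equation, \emph{J. Amer. Math. Soc.} 23 (2010), 591--609.

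\bibitem{GV-N} D. G\'erard-Varet and T. Nguyen, Remarks on the ill-posedness of the Prandtl equation, \emph{Asymptot. Anal.} 77 (2012), 71--88.

\bibitem{G-N} Y. Guo and T. Nguyen, A note on Prandtl boundary layers, \emph{Comm. Pure Appl. Math.} 64 (2011), 1416--1438.

\bibitem{G-T} Y. Guo and I. Tice, Compressible, inviscid Rayleigh--Taylor instability, \emph{Indiana Univ. Math. J.} 60 (2011), 677--712.

\bibitem{Hor} L. H\"ormander, Differential equations without solutions, \emph{Math. Ann.} 140 (1960), 169--173.

\bibitem{J-O} I.-J. Jeong and S.-J. Oh, On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I: illposedness near degenerate stationary solutions, arXiv:1902.02025.

\bibitem{LMY} W.-X. Li, N. Masmoudi and T. Yang, Well-posedness in Gevrey function space for 3D Prandtl equations without structural assumption, \emph{Comm. Pure Appl. Math.} 75 (2022), 1755--1797.

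\bibitem{LWY} C.-J. Liu, Y.-G. Wang and T. Yang, On the ill-posedness of the Prandtl equations in three-dimensional space, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 83--108. Theorem numbers refer to arXiv:1412.2843.

\bibitem{LWY-wp} C.-J. Liu, Y.-G. Wang and T. Yang, A well-posedness theory for the Prandtl equations in three space variables, \emph{Adv. Math.} 308 (2017), 1074--1126.

\bibitem{L-Y} C.-J. Liu and T. Yang, Ill-posedness of the Prandtl equations in Sobolev spaces around a shear flow with general decay, \emph{J. Math. Pures Appl.} 108 (2017), 150--162.

\bibitem{M-W} N. Masmoudi and T. K. Wong, Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods, \emph{Comm. Pure Appl. Math.} 68 (2015), 1683--1741.

\bibitem{Ole} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.

\bibitem{Pra} L. Prandtl, \"Uber Fl\"ussigkeitsbewegung bei sehr kleiner Reibung, \emph{Verh. III. Intern. Math. Kongr., Heidelberg} (1904), 484--491.

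\bibitem{S-C} M. Sammartino and R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space. I. Existence for Euler and Prandtl equations, \emph{Comm. Math. Phys.} 192 (1998), 433--461.

\bibitem{Sq} H. B. Squire, On the stability for three-dimensional disturbances of viscous fluid flow between parallel walls, \emph{Proc. Roy. Soc. London Ser. A} 142 (1933), 621--628.

\end{thebibliography}

\end{document}
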